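\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asses}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathfrak p}
\newcommand{\pq}{\mathfrak q}
\newcommand{\pa}{\mathfrak a}
\newcommand{\pn}{\mathfrak n}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kb}{\overline K}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\hh}{\hat h}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Small Points over Division Fields of\\ Drinfeld Modules in Special Characteristic}
\author{Claude}
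\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a non-isotrivial Drinfeld module of special characteristic $\pp_0$ over a global function field which has rank $2$, or has any rank and one supersingular place. We determine its separable points of small height over the prime-to-$\pp_0$ division field of an arbitrary finitely generated submodule. This proves the analogue of R\'emond's generalized Lehmer conjecture for these fields, in every dimension and with the optimal exponent.
\end{abstract}

\tableofcontents

\section{Introduction and overview}\label{intro}

\subsection{Main result}

Let $K$ be a global function field of characteristic $p$, with algebraic closure $\Kb$ and separable closure $\Ks\subset\Kb$. Let $A$ be the coordinate ring of the complement of one closed point in an irreducible smooth projective curve over $\Fp$. Consider a Drinfeld $A$-module $\phi$ over $K$ of rank $r$ whose characteristic $\pp_0$ is non-zero. We view elements of $\Kb\{\tau\}$ as additive polynomials, and we assume throughout that $\phi$ is not isotrivial. To a finitely generated $A$-submodule $\Gamma\subset K$ is associated the division field
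$$K_\Gamma\ :=\ K\bigl(\{z\in\Ks\mid \phi_b(z)\in\Gamma \text{ for some } b\in A\smallsetminus\pp_0\}\bigr).$$
In particular $K_0$ is the field cut out by the adelic Galois representation of $\phi$.

The Galois group of $K_0/K$ was determined up to commensurability by Devic and Pink \cite{DP}, and that of $K_\Gamma/K$ by Pink \cite{PinkKummer}. The second result says that division points have essentially the largest conceivable degree over $K_0$. Division points also have small canonical height $\hh$, and one expects that this alone accounts for their large degree. More precisely, \emph{every} point of small height should have large degree over $K_\Gamma$, unless it is built from $\Gamma$. For tori and abelian varieties over number fields this is R\'emond's generalization of Lehmer's conjecture (\cite{Remond}, Conjecture 3.4). We will prove its analogue for $\phi$ under a condition at a single place, which is automatic in rank $2$.

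To say which points are built from $\Gamma$, one must allow for the fact, discovered in \cite{PinkII}, that $\phi$ can acquire new endomorphisms on restriction to a subring of $A$. Choose $a_0\in A$ such that $(a_0)$ is a positive power of $\pp_0$, and put
$$E\ :=\ \bigcup_{s\ge1}\End_{\Kb}\bigl(\phi|\Fp[a_0^s]\bigr).$$
This ring is independent of $a_0$ and contains $\End_{\Kb}(\phi)$. It is just $A$ under the hypothesis of \cite{DP}, Theorem 1.1. Let $E\Gamma$ denote the $E$-submodule of $\Kb$ generated by $\Gamma$, and put
$$\Gamma^{\sat}\ :=\ \{x\in\Kb\mid e(x)\in E\Gamma \text{ for some } e\in E\smallsetminus\{0\}\}.$$
We call a place of $K$ \emph{supersingular} if $\phi$ has potentially good reduction there and the reduction has no non-zero $\pp_0$-torsion point.

For points of the additive group itself the result reads as follows.

\begin{thm}\label{main1}
Assume that $r=2$ or that $K$ has a supersingular place. Then for every finitely generated $A$-submodule $\Gamma\subset K$ there is a constant $c>0$ such that
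$$\hh(x)\ \ge\ \frac{c}{[K_\Gamma(x):K_\Gamma]}\qquad\text{for all } x\in\Ks\smallsetminus\Gamma^{\sat}.$$
\end{thm}

In higher dimension the role of $\Gamma^{\sat}$ is taken by the \emph{$\Gamma$-hyperplanes}. By this we mean the subsets of $\Kb{}^n$ given by an equation
$$e_1(x_1)+\ldots+e_n(x_n)=\gamma$$
with $\gamma\in E\Gamma$ and with $e_1,\ldots,e_n\in E$ not all zero.

\begin{thm}\label{main}
Assume that $r=2$ or that $K$ has a supersingular place. For every finitely generated $A$-submodule $\Gamma\subset K$ and every $n\ge1$ there is a constant $c>0$ with the following property. For any non-zero $F\in K_\Gamma[X_1,\ldots,X_n]$, the points $x\in(\Ks)^n$ satisfying
$$F(x)=0\qquad\text{and}\qquad\sum_{i=1}^n\deg_{X_i}(F)\cdot\hh(x_i)\ \le\ c$$
lie in a finite union of $\Gamma$-hyperplanes.
\end{thm}

Theorem \ref{main1} is obtained by taking $n=1$ and for $F$ a minimal polynomial. The customary forms of the generalized Lehmer problem follow as well:

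\begin{cor}\label{forms}
In the situation of Theorem \ref{main} there is a constant $c'>0$, depending only on $\phi$, $K$, $\Gamma$, $n$, such that:
\begin{enumerate}
\item[(a)] Let $V\subset\Kb{}^n$ be a proper irreducible closed subvariety that lies in no $\Gamma$-hyperplane, and let $\omega$ be the least degree of a non-zero polynomial over $K_\Gamma$ vanishing on $V$. Then the points $x\in V\cap(\Ks)^n$ with $\sum_i\hh(x_i)\le c'/\omega$ are not Zariski dense in $V$.
\item[(b)] Every $x\in(\Ks)^n$ that lies in no $\Gamma$-hyperplane satisfies
$$\hh(x_1)\cdots\hh(x_n)\ \ge\ \frac{c'}{[K_\Gamma(x_1,\ldots,x_n):K_\Gamma]}.$$
\item[(c)] Every $x\in\Kb\smallsetminus\Gamma^{\sat}$ of separable degree $d$ and inseparable degree $d'$ over $K_\Gamma$ satisfies $\hh(x)\ge c'/(d\,d'^{\,r})$. Thus on any finite extension of $K_\Gamma$ the height is bounded away from zero outside $\Gamma^{\sat}$.
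\end{enumerate}
\end{cor}

Over number fields, R\'emond's conjecture has been open for groups of positive rank even in the weak version corresponding to the last sentence of (c), and even for the subgroup of $\mathbb G_m$ generated by $2$: see Checcoli and Dill \cite{CD}. For $\mathbb G_m$ that version is known when one divides only by powers of finitely many primes, by Conti, Del Corso, Plessis and Terracini \cite{CDPT}, following a first case due to Amoroso \cite{Amoroso}. In rank zero there are the bounds of Delsinne \cite{Delsinne} for tori, which lose a power of a logarithm, and Habegger's height gap \cite{Habegger} for the torsion field of an elliptic curve over $\mathbb Q$.

For Drinfeld modules, the inequality of Theorem \ref{main1} with $\Gamma=0$ and with $K$ in place of $K_0$ is Denis's form of Lehmer's conjecture (\cite{Denis}; see \cite{Ghioca1}, Conjecture 4.1, for arbitrary characteristic). In special characteristic Ghioca \cite{Ghioca2} bounded the height below by a negative power of the degree over $K$. In generic characteristic there are bounds in terms of the degree over $K$ by Denis \cite{Denis}, Demangos \cite{Demangos}, and Bosser and Galateau \cite{BG}, and a gap over abelian extensions by David and Pacheco \cite{DaPa}.

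Our result has three limitations. For $r\ge3$ a supersingular place need not exist, and we do not know how to dispense with it. (It does exist for $\phi_t=g_1\tau+\ldots+g_{r-1}\tau^{r-1}+\tau^r$ whenever the $g_i$ have a common zero.) The method says nothing in generic characteristic. Finally, the optimal bounds concern separable points only. Some restriction of this kind is necessary, as Remark \ref{insep} shows.

\subsection{Outline of the proof}

Suppose first that $\Gamma=0$. After a normalization the polynomial $f:=\phi_{a_0}$, of degree $Q$, is congruent to $X^Q$ modulo a uniformizer $\pi$ at a supersingular place $v$. The Frobenius elements at all places of $K_0$ above $v$ then yield one and the same automorphism $\sigma$, namely the scalar $a_0$ that occurs in \cite{DP}, Theorem 1.2 (b). A central Frobenius at a supersingular prime is also the starting point of \cite{Habegger}; for a recent use of a single supersingular prime in the elliptic Lehmer problem see Mello \cite{Mello}.

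Consider the operator $\Phi\colon F\mapsto F^\sigma(f(X_1),\ldots,f(X_n))$. If an integral polynomial $F$ vanishes at an integral point $y$, then $\Phi(F)(y)$ is divisible by $\pi$. This is the congruence of Dobrowolski \cite{Dobrowolski}. Special characteristic improves on the classical situation in two ways, both because $f$ is a polynomial in $X^P$ for some power $P>1$ of $p$.

First, if $y$ is the image under $f^j$ of a separable point, then $\Phi(F)(y)$ is divisible even by $\pi^{P^j}$. For unramified points this resembles the acceleration of congruences in \cite{Habegger} and \cite{ADZ}, but here it holds for arbitrary ramification. Second, by taking $p$-power roots of the iterates of $f$ one obtains a basis of the polynomial ring whose values are controlled by the canonical local heights up to an error that is independent of the degree. So the gain at $v$ can be made to exceed all losses with a fixed $j$, and no logarithms appear.

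An interpolation determinant, in the manner of Cantor and Straus \cite{CS}, now shows that the prime ideal of a set of small points is mapped into itself by $\Phi$ in low degrees. By commutative algebra it then contains a non-zero prime ideal that is genuinely invariant. Here we compare Hilbert functions, as Amoroso and Viada \cite{AV} do for tori. The zero set of the invariant ideal consists of varieties that are periodic under $f$. A count of degrees in the style of Hindry \cite{Hindry} shows that these are cosets of subgroups. To pass from the total degree to partial degrees we divide the coordinates by suitable elements of $A$, following Amoroso and David \cite{AD}.

For general $\Gamma$ we adjoin division points $z_1,\ldots,z_k$ of elements of $\Gamma$ as further coordinates (compare \cite{Remond}, \S3). Each $z_i$ has degree at most $N$ and height of order $1/N$, for some large $N$ depending on $F$. Because the result for $\Gamma=0$ loses only a constant factor, $N$ cancels.

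\subsection{Structure of the article}

Sections \ref{ideals} and \ref{lifts} concern polynomials over a field and over a valuation ring. They do not involve Drinfeld modules and can be read in either order. Section \ref{prelim} assembles the facts about $\phi$ that we need and fixes the normalizations. Section \ref{proof} proves Theorem \ref{main} for $\Gamma=0$. Section \ref{general} treats arbitrary $\Gamma$, derives Corollary \ref{forms}, and discusses sharpness.

\section{Prime ideals of a polynomial ring over a field}\label{ideals}

The aim of this section is to show that a prime ideal which is invariant in low degrees contains an invariant prime ideal. The main result is Theorem \ref{invariant}.

Let $k$ be an infinite field, not necessarily perfect, and write $k[X]:=k[X_1,\ldots,X_n]$. Fix an automorphism $\sigma$ of $k$ and a monic polynomial $f$ of degree $Q\ge2$ in one variable over $k$. Let $F^\sigma$ be obtained by applying $\sigma$ to the coefficients of $F$, and consider the ring endomorphism
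\begin{equation}\label{Phi}
\Phi\colon k[X]\to k[X],\qquad F\mapsto F^\sigma\bigl(f(X_1),\ldots,f(X_n)\bigr).
\end{equation}

\subsection{Hilbert functions}

For an ideal $I\subset k[X]$ let $I_{\le L}$ denote the space of its elements of total degree $\le L$, and put $H(I,L):=\dim_k k[X]_{\le L}/I_{\le L}$. Fix a monomial order refining the total degree. A monomial is \emph{standard} for $I$ if it is not the leading monomial of an element of $I$. Any divisor of a standard monomial is standard, and the standard monomials of degree $\le L$ form a basis of $k[X]_{\le L}/I_{\le L}$.

\begin{lem}\label{hilb}
For every ideal $I$ and every integer $L\ge0$ we have:
\begin{enumerate}
\item[(a)] $H(I,2L)\le2^nH(I,L)$.
\item[(b)] Every $F\in k[X]_{\le L}$ has the form $\sum_eX^e\,\Phi(F_e)$ with $\deg F_e\le L/Q$, where $e$ runs through $\{0,\ldots,Q-1\}^n$.
\item[(c)] $H(I,L)\le Q^nH(\Phi^{-1}(I),L)$.
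\end{enumerate}
\end{lem}

\begin{proof}
Halving all exponents and rounding down maps standard monomials of degree $\le2L$ to standard monomials of degree $\le L$, with fibers of size at most $2^n$. This proves (a). The part of highest degree of $X^e\Phi(X^\alpha)$ is $X^{e+Q\alpha}$, which gives (b) by induction on $L$. Since $\Phi$ is $\sigma$-linear, (b) implies (c).
\end{proof}

The dimension $d$ and the degree $D$ of a prime ideal $\pq$ are those of the projective closure of $\operatorname{Spec}k[X]/\pq$. Thus $H(\pq,L)\sim DL^d/d!$ as $L\to\infty$. The next bound is due to Chardin \cite{Chardin} in the geometrically reduced case. We give a proof that works over any field.

\begin{lem}\label{upper}
For all $L\ge0$ we have $H(\pq,L)\le D\binom{L+d}{d}$.
\end{lem}

\begin{proof}
It suffices to show that $h^0(W,\mathcal O(L))\le D\binom{L+d}d$ for every integral closed subscheme $W\subset\mathbb P^n$ of dimension $d$ and degree $D$ over any field. For $d=0$ equality holds. For $d\ge1$, extend scalars to the rational function field in $u_0,\ldots,u_n$, and let $W'$ be the intersection of $W$ with the hyperplane $\sum u_iX_i=0$. This is the generic fiber of a morphism from a vector bundle over $W$ to $\mathbb A^{n+1}$. It is therefore integral, of dimension $d-1$ and degree $D$. We have $h^0(W,\mathcal O(-1))=0$ and
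$$h^0(W,\mathcal O(i))-h^0(W,\mathcal O(i-1))\ \le\ h^0(W',\mathcal O(i))\ \le\ D\binom{i+d-1}{d-1}$$
by induction on $d$. Now sum over $0\le i\le L$.
\end{proof}

\subsection{Isolated components}

For an integer $L\ge1$, we call a prime ideal $\pq$ \emph{isolated in degree $L$} if it is a minimal prime over the ideal generated by $\pq_{\le L}$. The following is a simple case of the interpolation results of Chardin and Philippon \cite{CP}.

\begin{lem}\label{span}
Let $\pq$ be isolated in degree $L$, and let $\kappa$ be the quotient field of $k[X]/\pq$. Suppose that the images of $s_1,\ldots,s_d\in k[X]_{\le L}$ form a transcendence basis of $\kappa$ over $k$. Then the image of $k[X]_{\le nL}$ spans $\kappa$ as a vector space over $k(s_1,\ldots,s_d)$.
\end{lem}

\begin{proof}
Put $k':=k(T_1,\ldots,T_d)$ and consider the surjection $k'[X]\to\kappa$ with $T_i\mapsto s_i$. The ring $k'[X]/(T_1-s_1,\ldots,T_d-s_d)$ is a localization of $k[X]$. Hence the kernel of this surjection is minimal over the ideal generated by $\pq_{\le L}$ and the $T_i-s_i$. After replacing $k$ by $k'$ we may thus assume that $d=0$ and that $\pq$ is maximal.

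As $k$ is infinite, there are $F_1,\ldots,F_n\in\pq_{\le L}$ such that $\pq$ is minimal over the ideal they generate. Put $B:=k[X]/(F_1,\ldots,F_n)$, and let $\xi\in\kappa^n$ be the image of $X$. Write
$$F_i(X)-F_i(Y)=\sum_l a_{il}(X,Y)(X_l-Y_l)$$
with $a_{il}\in k[X,Y]$ of degree $<L$, and let $\delta\in B\otimes_k\kappa$ be the class of $\det(a_{il}(X,\xi))$. Both the $F_i$ and the $X_l-\xi_l$ form regular sequences in the local ring of $\kappa[X]$ at $\xi$. In this situation Wiebe's lemma (see \cite{BH}, \S2.3) says that the determinant generates the socle of the quotient of the local ring by the $F_i$. In particular $\delta\ne0$. By Cramer's rule we also have $X_l\delta=\xi_l\delta$ for all $l$.

Let $U\subset\kappa$ consist of the elements $(\lambda\otimes\mathrm{id})(\delta)$ for all $k$-linear forms $\lambda$ on $B$. This is a non-zero $k$-subspace, and it is stable under multiplication by every $\xi_l$. So it is a non-zero ideal of the field $\kappa$, that is, $U=\kappa$. By construction $U$ lies in the image of $k[X]_{\le nL}$.
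\end{proof}

\subsection{Invariant prime ideals}

Put $C_1:=9n^2Q^{2n}$ and $C_2:=(QC_1)^n$.

\begin{prop}\label{separate}
Let $\pq$ be a prime ideal that is isolated in degree $L$. If $\Phi(\pq_{\le C_1L})\subset\pq$, then $\Phi^{-1}(\pq)=\pq$.
\end{prop}

\begin{proof}
Put $\pq':=\Phi^{-1}(\pq)$ and assume that $\pq'\ne\pq$. The map $\Phi$ induces a finite injection $k[X]/\pq'\hookrightarrow k[X]/\pq$, and hence an embedding of quotient fields $\kappa'\hookrightarrow\kappa$. So $\pq$ and $\pq'$ have the same dimension $d$. Their degrees satisfy $D\le Q^nD'$ by Lemma \ref{hilb} (c).

Choose linear forms $t_1,\ldots,t_d$ with no common zero at infinity on either of the two projective closures. Then $\kappa$ and $\kappa'$ are extensions of $k':=k(t_1,\ldots,t_d)$ of degrees $D$ and $D'$, respectively. Let $h$ be the dimension of the $k'$-subspace of $\kappa'$ spanned by $k[X]_{\le nL}$.

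The embedding $\kappa'\hookrightarrow\kappa$ maps $k'$ onto $k'':=k(\Phi(t_1),\ldots,\Phi(t_d))$. Lemma \ref{span}, with $QL$ in place of $L$, shows that $k[X]_{\le nQL}$ spans $\kappa$ over $k''$. With Lemma \ref{hilb} (b) we obtain $D'\le[\kappa:k'']\le Q^nh$, and therefore
\begin{equation}\label{hbig}
h\ \ge\ Q^{-2n}D.
\end{equation}

Next let $\pn$ and $\pn'$ be the kernels of the $k'$-algebra homomorphisms from $k'[X]$ onto $\kappa$ and $\kappa'$. These maximal ideals are distinct, because they contract to $\pq$ and $\pq'$. By Lemma \ref{span} the space $k'[X]_{\le nL}$ surjects onto $\kappa$. Thus every monomial of degree $nL+1$ is congruent modulo $\pn_{\le nL+1}$ to a polynomial of smaller degree, which implies that $\pn_{\le nL+1}$ generates $\pn$. We can therefore pick $F\in\pn_{\le nL+1}\smallsetminus\pn'$. The image of $F\cdot k'[X]_{\le nL}$ in $\kappa\times\kappa'$ is a subspace of $\{0\}\times\kappa'$ of dimension $h$. It follows that there are $D+h$ monomials of degree $\le3nL$ whose images in $\kappa\times\kappa'$ are linearly independent over $k'$.

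Put $M:=C_1L$ and multiply these by all monomials of degree $\le M-3nL$ in $t_1,\ldots,t_d$. The products are $k$-linearly independent modulo $\pq\cap\pq'$. Hence
\begin{align*}
H(\pq\cap\pq',M)\ &\ge\ (D+h)\binom{M-3nL+d}d\\
&\ge\ (D+h)\Bigl(1-\frac{3n^2L}M\Bigr)\binom{M+d}d\ >\ D\binom{M+d}d,
\end{align*}
where the last step uses (\ref{hbig}) and $3n^2L/M=Q^{-2n}/3$. By Lemma \ref{upper} this exceeds $H(\pq,M)$. So $\pq_{\le M}\not\subset\pq'$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{invariant}
Let $\pa\subset k[X]$ be a prime ideal and $L\ge1$ an integer, such that $\pa_{\le L}\ne0$ and $\Phi(\pa_{\le C_2L})\subset\pa$. Then $\pa$ contains a non-zero prime ideal $\pq$ with $\Phi^{-1}(\pq)=\pq$.
\end{thm}

\begin{proof}
For $0\le i\le n$ put $L_i:=(QC_1)^iL$, and let $h_i$ be the least height of a prime ideal $\pq$ with $\pa_{\le L_i}\subset\pq\subset\pa$. Then $1\le h_0\le\ldots\le h_n\le n$, so that $h_i=h_{i+1}$ for some $i<n$. Choose $\pq$ of this height with $\pa_{\le L_{i+1}}\subset\pq\subset\pa$. By the definition of $h_i$ it is isolated in degree $L_i$. Moreover $\Phi(\pq_{\le C_1L_i})\subset\pa_{\le L_{i+1}}\subset\pq$. Thus Proposition \ref{separate} applies.
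\end{proof}

\section{Inseparable Frobenius lifts over a valuation ring}\label{lifts}

In this section we show that the Frobenius congruence improves exponentially along the orbit of a separable point.

Let $k$ be a field of characteristic $p$ with $[k:k^p]=p$, and let $\Omega$ be a separable algebraic extension of $k$ with a non-archimedean absolute value. Assume that the valuation ring $\mathcal O$ of $k$ is discrete, with uniformizer $\pi$. Let $P$ and $Q$ be positive powers of $p$. Let $\sigma$ be an automorphism of $\mathcal O$ with $\sigma(\pi)=\pi$ and $\sigma(c)\equiv c^Q\bmod\pi$ for all $c\in\mathcal O$. Finally let $f\in\mathcal O[X^P]$ be monic of degree $Q$ in $X$, with $f^\sigma=f$ and $f\equiv X^Q\bmod\pi$.

We let $f$ and its iterates $f^j$ act on $\Omega^n$ coordinatewise, and we abbreviate $\|x\|:=\max\{1,|x_1|,\ldots,|x_n|\}$.

\begin{thm}\label{congruence}
Let $j\ge0$ and $x\in\Omega^n$, and put $y:=f^j(x)$. Then every $G\in\mathcal O[X_1,\ldots,X_n]$ of degree $\le L$ with $G(y)=0$ satisfies
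$$|G^\sigma(f(y))|\ \le\ |\pi|^{P^j}\cdot\|f(y)\|^L.$$
\end{thm}

\begin{proof}
We pass to homogeneous coordinates. Put $\tilde G:=X_0^L\,G(X_1/X_0,\ldots,X_n/X_0)$ and
$$\tilde f\ :=\ \bigl(X_0^Q,\ X_0^Qf(X_1/X_0),\ \ldots,\ X_0^Qf(X_n/X_0)\bigr).$$
Choose $\xi_0\in\Omega$ with $|\xi_0|=\|x\|^{-1}$, so that $\xi:=(\xi_0,\xi_0x_1,\ldots,\xi_0x_n)$ has integral coordinates. Then $R:=\tilde G\circ\tilde f^j$ vanishes at $\xi$.

Put $m:=P^j$. The components of $\tilde f$ are polynomials in the $X_i^P$; hence $R$ lies in $\mathcal O[X_0^m,\ldots,X_n^m]$. The elements $1,\pi,\ldots,\pi^{m-1}$ have distinct valuations modulo $m$, and $[k:k^m]=m$. They therefore form a basis of $\mathcal O$ over its subring of $m$-th powers. So we can write
$$R=\sum_{i=0}^{m-1}\pi^iR_i^m\qquad\text{with } R_i\in\mathcal O[X_0,\ldots,X_n].$$
Since $\Omega/k$ is separable, $\pi$ is not a $p$-th power in $\Omega$. Thus $1,\pi,\ldots,\pi^{m-1}$ remain linearly independent over the field of $m$-th powers of $\Omega$. From $R(\xi)=0$ we conclude that $R_i(\xi)=0$ for every $i$.

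It follows that $R_i^\sigma(\tilde f(\xi))\equiv R_i(\xi)^Q=0$ modulo $\pi$ in the valuation ring of $\Omega$. Consequently
$$\xi_0^{LQ^{j+1}}G^\sigma(f(y))\ =\ R^\sigma(\tilde f(\xi))\ =\ \sum_i\pi^iR_i^\sigma(\tilde f(\xi))^m$$
is divisible by $\pi^m$. As $\|f(y)\|=\|x\|^{Q^{j+1}}$, this is the assertion.
\end{proof}

\section{Preliminary results on Drinfeld modules}\label{prelim}

We return to the notation of Section \ref{intro}. Basic facts on Drinfeld modules can be found in Goss \cite{Goss}, Chapter 4, and those on canonical heights in Denis \cite{Denis} and Poonen \cite{Poonen}. Products of additive polynomials are compositions, and $1$ stands for the identity, unless an argument $X$ or $x$ is displayed.

Put $f:=\phi_{a_0}$. Let $Q$ be its degree, $P$ its inseparable degree, and $S:=Q/P$. Then $Q=|A/a_0|^r$, and $P$ is $|A/a_0|$ raised to the height of $\phi$, which is an integer between $1$ and $r$. In particular $1<P\le Q\le P^r$. For every $s\ge0$ we have
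\begin{equation}\label{gs}
f^s(X)=g_s(X)^{P^s}
\end{equation}
with a separable additive polynomial $g_s\in\Kb[X]$ of degree $S^s$.

\subsection{Endomorphism rings}

Every $b\in A\smallsetminus\pp_0$ divides some $a_0^s-1$ with $s\ge1$, and these elements themselves lie outside $\pp_0$. Thus the prime-to-$\pp_0$ torsion points of $\phi$ are exactly the periodic points of $f$. They form an infinite set $T$, and $K_0=K(T)$. The ring $E$ consists of the additive polynomials that commute with some positive power of $f$.

\begin{lem}\label{Edef}
All elements of $E$ have coefficients in $K_0$. The coefficients of $f$ are not all algebraic over $\Fp$, and $S>1$.
\end{lem}

\begin{proof}
Any $e\in E$ maps $T$ into itself, so by interpolation its coefficients lie in $\Fp(T)$. This gives the first assertion. If $f$ had algebraic coefficients, then $\Fp(T)$ would be algebraic over $\Fp$. As $A$ is finitely generated, $\phi$ would then be defined over a finite field. If $S=1$, then $f$ is conjugate to $X^Q$, and the same argument applies to a conjugate of $\phi$.
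\end{proof}

We use dual isogenies in the following form.

\begin{lem}\label{dual}
Let $\ell\ne0$ and $g$ be additive polynomials with $\ell f^t=g\ell$ for some $t\ge1$. Then for every sufficiently divisible $s\ge1$ there is an additive polynomial $\ell'$ with
$$\ell'\ell=f^s(f^s-1)\qquad\text{and}\qquad\ell'g=f^t\ell'.$$
In particular, if $\ell$ commutes with $f^t$, so does $\ell'$.
\end{lem}

\begin{proof}
The finite set of zeros of $\ell$ is mapped into itself by $f^t$. For sufficiently divisible $s$ it is therefore annihilated by $u:=f^{2s}-f^s$. All zeros of $u$ have multiplicity $P^s$, so for large such $s$ the polynomial $\ell(X)$ divides $u(X)$. Right division in $\Kb\{\tau\}$ then gives $u=\ell'\ell$. Finally $\ell'g\ell=uf^t=f^tu=f^t\ell'\ell$, and we may cancel $\ell$.
\end{proof}

A $\Gamma$-hyperplane for $\Gamma=0$ will simply be called a \emph{hyperplane}.

\begin{lem}\label{image}
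For any non-zero $b_1,\ldots,b_n\in E$, the image of a hyperplane under the map $x\mapsto(b_1(x_1),\ldots,b_n(x_n))$ is contained in a hyperplane.
\end{lem}

\begin{proof}
Let the hyperplane be given by $\sum e_i(x_i)=0$. By Lemma \ref{dual} there is an element $u=f^s(f^s-1)$ which commutes with all $e_i$ and has the form $b_i'b_i$ with $b_i'\in E$ for every $i$. Applying $u$ to the equation yields $\sum e_ib_i'(b_i(x_i))=0$.
\end{proof}

\subsection{Periodic subvarieties}

\begin{prop}\label{periodic}
Let $Y\subsetneq\Kb{}^n$ be an irreducible closed subvariety with $f^t(Y)=Y$ for some $t\ge1$. Then $Y$ is contained in a hyperplane.
\end{prop}

\begin{proof}
Put $d:=\dim Y$, and let $s$ be any positive multiple of $t$. The map $f^s$ extends to an endomorphism of $\mathbb P^n$ under which $\mathcal O(1)$ pulls back to $\mathcal O(Q^s)$. By the projection formula, $f^s\colon Y\to Y$ has degree $Q^{sd}$. By (\ref{gs}) this map is the composite of $g_s\colon Y\to g_s(Y)$ with a Frobenius morphism of degree $P^{sd}$. So the restriction of $g_s$ to $Y$ has degree $S^{sd}$.

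On the other hand $g_s\colon\Ga^n\to\Ga^n$ is an \'etale Galois covering with group $N_s:=\{\xi\in\Kb{}^n\mid f^s(\xi)=0\}$. The degree of its restriction to $Y$ is thus the number of $\xi\in N_s$ with $Y+\xi=Y$. Writing $\Stab(Y)$ for the stabilizer under translation, we find
$$|\Stab(Y)\cap N_s|=S^{sd}.$$
Let $H$ be the reduced identity component of $\Stab(Y)$. Then $f^t(H)=H$, and the same formula for $H$ gives $|H\cap N_s|=S^{s\dim H}$. As $H$ has finite index in $\Stab(Y)$ and $S>1$, it follows that $\dim H=d$. Hence $Y$ is a coset of $H$.

Choose a minimal subset $I\subset\{1,\ldots,n\}$ for which the image $H_I$ of $H$ in $\Ga^I$ is a proper subgroup. Then $H_I$ has codimension $1$, and so $\Ga^I/H_I\cong\Ga$. The quotient map has the form $\sum_{i\in I}\ell_i(x_i)$ for additive polynomials $\ell_i$ that are not all zero. As $f^t$ induces an endomorphism $g$ of the quotient, we have $\ell_if^t=g\ell_i$ for all $i\in I$. Lemma \ref{dual} provides $\ell'\ne0$ with $\ell'g=f^t\ell'$. Then the $e_i:=\ell'\ell_i$ commute with $f^t$, and $\sum_{i\in I}e_i(x_i)$ vanishes on $H$. For every $y\in Y$ we have $f^t(y)-y\in H$, and therefore $\sum_{i\in I}e_i(f^t-1)(y_i)=0$.
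\end{proof}

\subsection{Supersingular reduction}

\begin{prop}\label{rank2}
If $r=2$, then $K$ has a supersingular place.
\end{prop}

\begin{proof}
Since $S>1$, the height of $\phi$ is $1$. After extending $K$ and conjugating $\phi$ we may assume that the lowest term of $f$ is $X^P$. By Lemma \ref{Edef} some other coefficient of $f$ has a pole, say at the place $w$. Every Drinfeld module has potentially stable reduction. So over a finite extension there is a scalar $u$ such that $u^{-1}\phi u$ has integral coefficients at a place above $w$ and reduces to a Drinfeld module of rank $1$ or $2$. Conjugation multiplies the coefficient of $X^i$ by $u^{i-1}$. Hence $|u|<1$, and the coefficient of $X^P$ reduces to zero. The reduction thus has height greater than $1$, which forces its height and its rank to be $2$.
\end{proof}

\subsection{Setup}

By Proposition \ref{rank2}, in proving Theorem \ref{main} we may assume that a supersingular place exists. The theorem for a finite separable extension of $K$ implies that for $K$, because $K_\Gamma$ only grows and $\hh$ is only rescaled. We may also replace $\phi$ by an isomorphic Drinfeld module, and $a_0$ by a power. After extracting a $(Q-1)$-st root we can make $f$ monic. A monic model differs from any model with good reduction by a unit, and so has good reduction itself wherever that is potentially so. From now on we can therefore impose:

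\begin{asses}\label{asses}
The polynomial $f$ is monic, and $v$ is a place of $K$ with uniformizer $\pi$ such that
\begin{enumerate}
\item[(a)] $f$ has $v$-integral coefficients and $f(X)\equiv X^Q\bmod\pi$, and
\item[(b)] the residue field at $v$ is contained in $\mathbb F_Q$.
\end{enumerate}
\end{asses}

We normalize the absolute value at each place $u$ of $K$ so that a uniformizer has logarithm $-\deg u$, the degree being taken over $\Fp$. We write $w|u$ if $w$ is an extension of this absolute value.

\subsection{Frobenius action}

\begin{prop}\label{frob}
The extension $K_0/K$ is unramified at $v$. There is an element $\sigma\in\Gal(K_0/K)$ which, for every place $w|v$ of $K_0$, lies in the decomposition group at $w$ and induces the $Q$-th power map on the residue field.
\end{prop}

\begin{proof}
The monic polynomials $f^s(X)-X$ have separable reduction at $v$. Hence the points of $T$ are integral and pairwise incongruent at every $w|v$, and the inertia group is trivial. By Assumption \ref{asses} (b) the $Q$-th power map lifts to an element $\sigma_w$ of the decomposition group. For $\zeta\in T$ we have $\sigma_w(\zeta)\equiv\zeta^Q\equiv f(\zeta)$, and thus $\sigma_w(\zeta)=f(\zeta)$. So $\sigma_w$ does not depend on $w$.
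\end{proof}

Since $K_0$ is separable algebraic over $K$, we have $[K_0:K_0^p]=p$. Thus for every $w|v$ on $\Ks$, all assumptions of Section \ref{lifts} hold with $k=K_0$ and $\Omega=\Ks$.

\subsection{Local heights}

For any $w|u$ on $\Kb$ the canonical local height is
$$\lambda_w(x)\ :=\ \lim_{s\to\infty}Q^{-s}\log^+|f^s(x)|_w.$$
It is non-negative, and $\lambda_w(e(x))=\deg(e)\lambda_w(x)$ for all non-zero $e\in E$. It differs from $\log^+|x|_w$ by at most a constant $c_u$, and we can take $c_u=0$ wherever $f$ has integral coefficients. For $x$ in a finite extension $K'$ of $K$ we have
$$\hh(x)=\sum_wn_w\lambda_w(x),$$
where $w$ runs through the places of $K'$ and $n_w:=[K'_w:K_u]/[K':K]$. These weights satisfy $\sum_{w|u}n_w=1$ and the product formula. For tuples we let $\lambda_w$ and $\hh$ denote the sum over the coordinates.

The point of the next result is that its error term does not depend on $i$.

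\begin{prop}\label{basis}
For every $i\ge0$ there is a monic polynomial $B_i\in\Kb[X]$ of degree $i$, such that for all $w|u$ and all $x\in\Kb$ we have
$$\log|B_i(x)|_w\ \le\ i\,\lambda_w(x)+2Sc_u.$$
\end{prop}

\begin{proof}
By (\ref{gs}) the polynomial $g_s$ is monic and satisfies
$$\log|g_s(x)|_w\ \le\ P^{-s}\bigl(Q^s\lambda_w(x)+c_u\bigr)\ =\ S^s\lambda_w(x)+P^{-s}c_u.$$
As $S>1$, we can expand $i=\sum_si_sS^s$ with digits $0\le i_s<S$. Then the ordinary product $B_i(X):=\prod_sg_s(X)^{i_s}$ has the desired properties, because $\sum_sP^{-s}\le2$.
\end{proof}

\section{Proof of the main result over the torsion field}\label{proof}

Here we establish Theorem \ref{main} for $\Gamma=0$, under Assumptions \ref{asses}. We apply Section \ref{ideals} with $k=K_0$ and with $\sigma$ from Proposition \ref{frob}. We extend $\sigma$ to an automorphism of $\Kb$, again written $\sigma$. It commutes with $f$ and preserves $\hh$.

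\subsection{Extrapolation}

Put $C_3:=2nS\sum_uc_u$, and fix an integer $j$ with
\begin{equation}\label{jdef}
P^j\ >\ 2^n(Q^n+1)(1+C_3).
\end{equation}

\begin{prop}\label{extrapolate}
Let $\Sigma$ be a subset of $f^j\bigl((\Ks)^n\bigr)$ that is stable under $\Gal(\Ks/K_0)$ and whose ideal $\pa\subset K_0[X]$ is prime. Let $L\ge1$ be an integer with $2QL\,\hh(y)\le1$ for all $y\in\Sigma$. Then $\Phi(\pa_{\le L})\subset\pa$.
\end{prop}

\begin{proof}
The set $\Sigma':=\sigma^{-1}(f(\Sigma))$ is also stable under $\Gal(\Ks/K_0)$, and its ideal is the prime ideal $\pa':=\Phi^{-1}(\pa)$. Put $I:=\pa\cap\pa'$ and
$$N:=H(I,2L),\qquad N_0:=N-H(\pa,2L)=\dim\bigl(\pa_{\le2L}/I_{\le2L}\bigr).$$
Assume that there is an element $F\in\pa_{\le L}\smallsetminus\pa'$. Multiplication by $F$ embeds $K_0[X]_{\le L}/\pa'_{\le L}$ into $\pa_{\le2L}/I_{\le2L}$, so $N_0\ge H(\pa',L)>0$. Using Lemma \ref{hilb} (c) and (a) we get
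\begin{equation}\label{NN0}
N\ \le\ H(\pa,2L)+H(\pa',2L)\ \le\ (Q^n+1)H(\pa',2L)\ \le\ 2^n(Q^n+1)N_0.
\end{equation}

Let $\mathcal B$ be the set of exponents of the $N$ standard monomials for $I$ of degree $\le2L$. As functions on $\Sigma\cup\Sigma'$ these monomials are linearly independent over $K_0$, and hence, by Galois descent, over $\Ks$. So there is a subset $Y\subset\Sigma\cup\Sigma'$ of cardinality $N$ with
$$\Delta\ :=\ \det\,(y^\alpha)_{y\in Y,\,\alpha\in\mathcal B}\ \ne\ 0.$$
We estimate $\Delta$ at all places.

Consider first any $w|u$ with $u\ne v$. Divisors of standard monomials are standard. Replacing each $X^\alpha$ by $\prod_iB_{\alpha_i}(X_i)$ is therefore a unitriangular change of basis and does not change $\Delta$. Thus Proposition \ref{basis} yields
\begin{equation}\label{away}
\log|\Delta|_w\ \le\ 2L\sum_{y\in Y}\lambda_w(y)+2nSc_uN.
\end{equation}

Now consider any $w|v$, and let $\mathcal O$ be the valuation ring of $K_0$ at $w$. Let $M$ be the free $\mathcal O$-module spanned by the $X^\alpha$ for $\alpha\in\mathcal B$. Its submodule $M\cap\pa$ is a direct summand of rank $N_0$. Every $G\in M$ satisfies $|G(y)|_w\le\|y\|_w^{2L}$, and we claim that every $G\in M\cap\pa$ satisfies
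$$|G(y)|_w\ \le\ |\pi|_w^{P^j}\,\|y\|_w^{2L}\qquad\text{for all } y\in Y.$$
For $y\in\Sigma$ the left hand side is zero. Otherwise $y=f(y')$ with $y'\in\sigma^{-1}(\Sigma)\subset f^j\bigl((\Ks)^n\bigr)$. The polynomial $G^{\sigma^{-1}}$ has coefficients in $\mathcal O$ and vanishes at $y'$, so the claim follows from Theorem \ref{congruence}. We compute $|\Delta|_w$ in a basis of $M$ that extends one of $M\cap\pa$. Since $\log\|y\|_w\le\lambda_w(y)$ and $\log|\pi|_w\le-1$, this gives
\begin{equation}\label{at}
\log|\Delta|_w\ \le\ 2L\sum_{y\in Y}\lambda_w(y)-P^jN_0.
\end{equation}

Every $y\in Y$ satisfies $2L\,\hh(y)\le1$. Inserting (\ref{away}) and (\ref{at}) into the product formula for $\Delta$ we find that $P^jN_0\le(1+C_3)N$. In view of (\ref{NN0}) this contradicts (\ref{jdef}).
\end{proof}

\subsection{Total degree}

\begin{prop}\label{total}
For every $n\ge1$ there exists $\varepsilon_n>0$ such that, for every integer $L\ge1$ and every non-zero $F\in K_0[X]_{\le L}$, the set
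$$Z\ :=\ \{x\in(\Ks)^n\mid F(x)=0 \text{ and } L\,\hh(x)\le\varepsilon_n\}$$
lies in a finite union of hyperplanes.
\end{prop}

\begin{proof}
The ring $K_0[X]$ is free over the polynomial ring in $Y_i:=f^j(X_i)$, with basis the $X^e$ for $0\le e_i<Q^j$. In this basis the matrix of multiplication by $F$ has entries of degree $\le L+n\le2nL$ in the $Y_i$. Its determinant $F_1(Y)$ is non-zero, has degree at most $L_1:=2nQ^{jn}L$, and is a multiple of $F$ in $K_0[X]$. Thus $F_1$ vanishes on $f^j(Z)$. We take
$$\varepsilon_n:=\bigl(4nC_2Q^{jn+j+1}\bigr)^{-1},$$
so that $2QC_2L_1\hh(y)\le1$ for all $y\in f^j(Z)$.

Let $\pa$ be one of the finitely many minimal primes over the ideal of $f^j(Z)$ in $K_0[X]$. It is the ideal of the set $\Sigma$ of its zeros in $f^j(Z)$, and these sets cover $f^j(Z)$ as $\pa$ varies. We have $\pa_{\le L_1}\ne0$, and Proposition \ref{extrapolate} shows that $\Phi(\pa_{\le C_2L_1})\subset\pa$. By Theorem \ref{invariant} there is a non-zero prime ideal $\pq\subset\pa$ with $\Phi^{-1}(\pq)=\pq$.

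Let $W\subsetneq\Kb{}^n$ be the zero set of $\pq$. It contains $\Sigma$. The set $\sigma^{-1}(f(W))$ is closed and stable under all automorphisms of $\Kb$ over $K_0$, and its ideal in $K_0[X]$ is $\Phi^{-1}(\pq)$. Hence $f(W)=\sigma(W)$. Some positive power $\sigma^t$ fixes the coefficients of a finite set of generators of $\pq$, and then $f^t(W)=W$. As $W$ is equidimensional and $f$ is finite, $f^t$ permutes the irreducible components of $W$. By Proposition \ref{periodic} each component lies in a hyperplane.

So $f^j(Z)$ lies in finitely many hyperplanes $\sum e_i(x_i)=0$, and $Z$ lies in the corresponding hyperplanes $\sum e_if^j(x_i)=0$.
\end{proof}

\subsection{Partial degrees}

\begin{prop}\label{partial}
Theorem \ref{main} holds for $\Gamma=0$, with the constant
$$c_n^0\ :=\ \min\{\varepsilon_1,\ldots,\varepsilon_n\}/(nQ).$$
\end{prop}

\begin{proof}
We may assume that $F$ is not constant and, after omitting the variables that do not occur in it, that all $L_i:=\deg_{X_i}(F)$ are positive. Let $L$ be their maximum, and choose integers $m_i\ge0$ with $L/Q<Q^{m_i}L_i\le L$. The element $b_i:=(f-1)^{m_i}\in E$ is separable of degree $Q^{m_i}$. So $F':=F(b_1(X_1),\ldots,b_n(X_n))$ is non-zero of total degree $\le nL$.

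Consider a zero $x\in(\Ks)^n$ of $F$ with $\sum L_i\hh(x_i)\le c_n^0$. Choose $x_i'\in\Ks$ with $b_i(x_i')=x_i$. Then $F'(x')=0$ and
$$nL\,\hh(x')\ =\ nL\sum_iQ^{-m_i}\hh(x_i)\ \le\ nQ\sum_iL_i\hh(x_i)\ \le\ \varepsilon_n.$$
By Proposition \ref{total} all these $x'$ lie in finitely many hyperplanes. By Lemma \ref{image} the same follows for the points $x$.
\end{proof}

\section{Arbitrary division fields}\label{general}

Now let $\Gamma\subset K$ be any finitely generated $A$-submodule. Fix a finite set of generators, and within it a maximal $E$-linearly independent subset $\{y_1,\ldots,y_k\}$.

\subsection{Generators of the division field}

For $s\ge1$ choose $z_i\in\Ks$ with $(f^s-1)(z_i)=y_i$, and put $K_{(s)}:=K_0(z_1,\ldots,z_k)$. This field is independent of the choice of the $z_i$, and it is contained in $K_{(s')}$ whenever $s$ divides $s'$.

\begin{lem}\label{exhaust}
The field $K_\Gamma$ is the union of the fields $K_{(s)}$.
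\end{lem}

\begin{proof}
Over $K_0$ the field $K_\Gamma$ is generated by the points $z$ for which $(f^t-1)(z)$ is one of the chosen generators of $\Gamma$ for some $t\ge1$. For such a point the maximality of $\{y_1,\ldots,y_k\}$ gives a relation $e(z)=\sum e_i(y_i)$ with $e,e_i\in E$ and $e\ne0$. By Lemma \ref{dual} we may assume that $e=f^s(f^s-1)$, where $s$ is a multiple of $t$ and $f^s$ commutes with all $e_i$. With $z_i$ as above, $f^s(z)-\sum e_i(z_i)$ is then annihilated by $f^s-1$ and so lies in $K_0$. By Lemma \ref{Edef} it follows that $f^s(z)\in K_{(s)}$. Since $f^s(z)-z\in\Gamma$, we get $z\in K_{(s)}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c^0:=c^0_{k+n}$ be the constant of Proposition \ref{partial} for $k+n$ variables. Choose $\eta>0$ with $\eta\sum_i\hh(y_i)\le c^0/2$, and then an integer $m>n\eta^{-k}$. We show that $c:=c^0/(2m)$ has the desired property.

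Let $F\in K_\Gamma[X]$ be non-zero, and put $L_i:=\deg_{X_i}(F)$. By Lemma \ref{exhaust} the coefficients of $F$ lie in $K_{(s)}=K_0(z_1,\ldots,z_k)$ for some $s$. With $N:=Q^s$ we have
$$[K_{(s)}:K_0]\le N^k\qquad\text{and}\qquad\hh(z_i)=\hh(y_i)/N.$$

Let $U\subset K_{(s)}[X]$ be the space of polynomials of degree $\le mL_i$ in each $X_i$. Its dimension over $K_{(s)}$ is $D:=\prod_i(mL_i+1)$. The multiples of $F$ in $U$ form a subspace $U'$ of dimension
$$\prod_i\bigl((m-1)L_i+1\bigr)\ \ge\ (1-1/m)^nD\ \ge\ (1-n/m)D.$$
Therefore $\dim_{K_0}(U/U')\le N^kDn/m$.

On the other hand consider the polynomials $G\in K_0[Z_1,\ldots,Z_k,X_1,\ldots,X_n]$ of degree $\le\eta N$ in each $Z_i$ and of degree $\le mL_i$ in each $X_i$. They form a $K_0$-vector space of dimension at least $\eta^kN^kD>N^kDn/m$. So there is a non-zero such $G$ with $G(z,X)\in U'$.

Now let $x\in(\Ks)^n$ be a zero of $F$ with $\sum L_i\hh(x_i)\le c$. Then $G(z,x)=0$ and
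$$\sum_{i=1}^k\deg_{Z_i}(G)\,\hh(z_i)+\sum_{i=1}^n\deg_{X_i}(G)\,\hh(x_i)\ \le\ \eta\sum_i\hh(y_i)+mc\ \le\ c^0.$$
By Proposition \ref{partial} all the resulting points $(z,x)$ lie in finitely many hyperplanes. By Lemma \ref{image} so do the points $(y,x)$. In other words, each $x$ satisfies one of finitely many non-trivial equations
$$\sum_{i=1}^ne_i(x_i)\ =\ \sum_{i=1}^ke_i'(y_i)$$
with coefficients in $E$. As the $y_i$ are linearly independent, such an equation has no solution if all $e_i$ vanish. The remaining equations define $\Gamma$-hyperplanes.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{forms}]
Let $c$ be the constant of Theorem \ref{main}. For (a), apply the theorem to a polynomial of degree $\omega$ that vanishes on $V$. The points in question, with $c'\le c$, then lie in finitely many $\Gamma$-hyperplanes, none of which contains $V$.

For (b), take any real numbers $h_i>\hh(x_i)$ and put $L_i:=\lfloor c/(nh_i)\rfloor$. By the theorem no non-zero polynomial over $K_\Gamma$ of partial degrees $\le L_i$ vanishes at $x$. Hence
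$$[K_\Gamma(x):K_\Gamma]\ \ge\ \prod_i(L_i+1)\ \ge\ \frac{(c/n)^n}{h_1\cdots h_n}.$$
Now let $h_i$ tend to $\hh(x_i)$.

For (c), choose $s\ge0$ with $d'\le P^s<Pd'$. Then $f^s(x)$ is separable of degree $\le d$ over $K_\Gamma$ and does not lie in $\Gamma^{\sat}$. Theorem \ref{main1} bounds its height $Q^s\hh(x)$ below by a constant times $1/d$, and $Q^s\le(Pd')^r$.
\end{proof}

\begin{rem}
For the Drinfeld modules considered here one recovers the openness of the Kummer representation from \cite{PinkKummer}, with a bound for the index. Indeed, let $y_1,\ldots,y_n\in K$ be $E$-linearly independent, let $b\in A\smallsetminus\pp_0$, and choose $z_i$ with $\phi_b(z_i)=y_i$. By Lemma \ref{image} the point $z$ lies in no hyperplane. Corollary \ref{forms} (b) for $\Gamma=0$ thus shows that the index of $\Gal(K_0(z)/K_0)$ in $\phi[b]^n$ is at most $\hh(y_1)\cdots\hh(y_n)/c'$. Here $c'$ depends neither on $b$ nor on the $y_i$.
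\end{rem}

\begin{rem}
The exponent of the degree in Theorem \ref{main1} cannot be improved. To see this, choose a place $u$ at which $f$ and the generators of $\Gamma$ are integral, and an element $y\in K$ with a pole at $u$. For $w|u$ the function $\lambda_w$ vanishes on $\Gamma^{\sat}$ but not at $y$. So a solution of $(f^s-1)(x)=y$ lies in $\Ks\smallsetminus\Gamma^{\sat}$. It has degree $\le Q^s$ and height $Q^{-s}\hh(y)$.
\end{rem}

\begin{rem}\label{insep}
Corollary \ref{forms} (b) is false for inseparable points as soon as $n\ge2$. Take $\Gamma=0$ and $E$-linearly independent $y_1,\ldots,y_n\in K$, and solve $f^s(x_i)=y_i$. Each $x_i^{P^s}$ has degree $\le S^s$ over $K$. The $x_i$ lie in the field of $P^s$-th roots of the global field generated by these elements. Thus $[K(x):K]\le P^sS^{ns}$, whereas the product of the heights is a constant times $(PS)^{-ns}$. With $n=1$ the same points show that $K_\Gamma$ cannot be replaced by its perfect closure in a bound of the shape of Theorem \ref{main1} for all algebraic points.
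\end{rem}

\end{document}
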